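\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\p{\partial}
\def\na{\nabla}
\def\om{\omega}
\def\e{\epsilon}
\def\ka{\kappa}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Axially symmetric D-solutions to the steady Navier-Stokes equations: decay beyond the Sobolev exponent and uniqueness without the energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider axially symmetric D-solutions to the steady Navier-Stokes equations in $\R^3$ with a compactly supported force and bounded circulation $ru_\theta$. This class contains Leray's axially symmetric solutions and all D-solutions without swirl. For forces of any size we show that these solutions decay faster than the Dirichlet integral dictates. Their quadratic mean over $B_R$ is $O(R^{-4/7+\e})$, and they belong to $L^q$ for all $q>40/7$. We also obtain a pointwise algebraic rate in every direction, including the axis, in the presence of swirl. The constants in the decay estimates do not depend on the Dirichlet integral. As a consequence, for small forces every solution in the class is $O(|x|^{-1})$ and the solution is unique. No energy inequality is assumed. The main step is a power improvement of the weak $L^3$ bound for the positive part of the head pressure.
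\end{abstract}

\section{Introduction and main results}

We study the behavior at infinity of solutions to the steady Navier-Stokes equations
\begin{equation}\label{sns}
\begin{cases}
(u\cdot\na)u+\na p-\Delta u=f&\text{in }\R^3,\\
\dv u=0,\\
\lim_{|x|\to\infty}u(x)=0,
\end{cases}
\end{equation}
which satisfy
\begin{equation}\label{dirichlet}
\int_{\R^3}|\na u|^2dx<\infty .
\end{equation}
Such solutions are called D-solutions. Leray \cite{leray} constructed them for data of arbitrary size. By the Sobolev inequality they lie in $L^6$, which corresponds to the decay rate $|x|^{-1/2}$.

Finn \cite{finn} showed that for small data there is a physically reasonable solution, that is, one with $u=O(|x|^{-1})$. Korolev and \v Sver\'ak \cite{ks} proved that its leading term is a Landau solution. The basic question is whether every D-solution is physically reasonable. When the velocity at infinity is not zero, the corresponding question was answered by Babenko \cite{babenko}. For \eqref{sns}, Galdi \cite{galdi92,galdi} gave a positive answer under two assumptions: the data are small, and $u$ obeys the energy inequality. Removing the second assumption includes, for $f=0$, the open Liouville problem; see \cite{lee,wy} for its present state. Without the first assumption it is not known, to our knowledge, whether $u\in L^q$ for any $q<6$.

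We treat both problems in the axially symmetric setting. Let $(r,\theta,z)$ be cylindrical coordinates. A field $u=u_re_r+u_\theta e_\theta+u_ze_z$ is axially symmetric if its three components do not depend on $\theta$, and it has no swirl if moreover $u_\theta=0$. We denote the vorticity, the circulation and the head pressure by
\[
\om=\curl u,\qquad \Gamma=ru_\theta,\qquad \Phi=p+\tfrac12|u|^2 .
\]

For axially symmetric D-solutions, Choe and Jin \cite{cj} and Weng \cite{weng} proved that
\begin{equation}\label{cjw}
|u(r,z)|\le C\Big(\frac{\log r}{r}\Big)^{1/2}\quad\text{for large }r .
\end{equation}
For flows without swirl, Weng also obtained $|u|\le C(1+|x|)^{-1/8+\e}$. The decay of the vorticity in $r$ was later improved by Carrillo, Pan and Zhang \cite{cpz} and by Wang and Yang \cite{wy}; see also \cite{ktw}. The exponent $1/2$ in \eqref{cjw} is the one given by the scaling of \eqref{dirichlet}, and these works do not go beyond it. Liouville theorems without swirl, or under additional conditions, are proved in \cite{knss,kpr,cw}.

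The preprint \cite{wx} states that $u=O(|x|^{-1})$ whenever $\Gamma\to0$ at infinity. Its proof relies on the bound $C|x-y|^{2-n}$ for the fundamental solution of any elliptic operator with smooth bounded coefficients \cite[Lemma 2.1]{wx}. That bound is false: the fundamental solution of $-\Delta+\p_1$ in $\R^5$ decays only like $|x|^{-2}$ along the positive $x_1$-axis. We therefore do not regard the statement as established.

We work with smooth axially symmetric forces $f\in C_c^\infty(B_1)$ and with solutions whose circulation is bounded. This holds trivially without swirl. It also holds for the axially symmetric solutions given by Leray's construction, whatever the size of $f$ (Remark \ref{leray-rem}). Our first result concerns large forces.

\begin{theorem}\label{main1}
Let $M\ge1$, and let $f\in C_c^\infty(B_1)$ be axially symmetric. Let $u$ be an axially symmetric D-solution to \eqref{sns}, and suppose that
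\begin{equation}\label{hyp}
\|f\|_{C^1}\le M,\qquad |\Gamma|\le M .
\end{equation}
For every $\e>0$ there is a constant $C$, depending only on $M$ and $\e$, such that
\begin{align}
\Big(\frac1{R^3}\int_{B_R}|u|^2dx\Big)^{1/2}&\le CR^{-\frac47+\e},\qquad R\ge1,\label{mean}\\
|u(x)|&\le C(1+|x|)^{-\frac18+\e},\qquad x\in\R^3.\label{pointwise}
\end{align}
Moreover, $u\in L^q(\R^3)$ for every $q>\frac{40}7$.
\end{theorem}

The point of the exponents is that $\frac47>\frac12$ and $\frac{40}7<6$. Estimate \eqref{pointwise} extends the rate of \cite{weng} to flows with swirl. The constant $C$ does not involve $\|\na u\|_{L^2}$, for which no bound is available without the energy inequality. This uniformity leads to our second result.

\begin{theorem}\label{main2}
For every $M\ge1$ and $\eta\in(0,\frac14]$ there is $\delta>0$ with the following property. If $f\in C_c^\infty(B_1)$ is axially symmetric and $\|f\|_{C^1}\le\delta$, then every axially symmetric D-solution to \eqref{sns} with $|\Gamma|\le M$ satisfies
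\begin{equation}\label{pr}
|u(x)|\le\frac{\eta}{|x|}.
\end{equation}
There is at most one such solution, and it satisfies $\int|\na u|^2dx=\int f\cdot u\,dx$.
\end{theorem}

Thus for small forces the only solution in the class is Finn's, and by \cite{ks} it is asymptotic to a Landau solution. For flows without swirl, nothing is required of $u$ beyond \eqref{sns} and \eqref{dirichlet}. In exterior domains we obtain the following consequence, whose second part says that smallness on a single annulus propagates to infinity.

\begin{corollary}\label{exterior}
Let $u$ be a smooth axially symmetric D-solution with zero force in $\{|x|>R\}$. Suppose that $u$ vanishes at infinity, has zero flux through spheres, and satisfies $|\Gamma|\le M$. Then the conclusions of Theorem \ref{main1} hold in $\{|x|>2R\}$, with constants depending on $u$. Moreover, there is $\delta'=\delta'(M)>0$ such that if $R|u|\le\delta'$ in $\{R<|x|<2R\}$, then $|u(x)|\le|x|^{-1}$ for $|x|\ge2R$.
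\end{corollary}

We do not reach the rate $|x|^{-1}$ or the energy equality for large forces, and we prove nothing about solutions with unbounded circulation.

The proof starts from a weighted momentum inequality, which bounds the local kinetic energy by $\int\Phi_+|x-a|^{-2}dx$. Identities of this type, combined with one-sided information on $\Phi$, were used by Frehse and R\r u\v zi\v cka \cite{fr} and by Korobkov, Pileckas and Russo \cite{kpr}. When $f=0$ one has $\Phi\le0$. With a force, the equation for $\Phi$ gives only $|\{\Phi>t\}|\le Ct^{-3}$, which just fails to control the integral.

We improve this bound to $Ct^{-21/8-\e}$. The level curves that bound $\{\Phi>t\}$ from outside nearly follow streamlines, and they return to the axis or to the support of $f$, where the stream function is small. They therefore lie in a layer of small flux. Such a layer carries little kinetic energy, and the momentum equation then limits the area of the level surfaces. The use of $\Phi$ and its level curves in two-dimensional and axially symmetric problems goes back to Gilbarg and Weinberger \cite{gw}, Amick \cite{amick}, and Korobkov, Pileckas and Russo \cite{kpr2}.

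Section \ref{prelim} collects the tools. Theorem \ref{main1} is proved in Section \ref{sec1}. Theorem \ref{main2} and Corollary \ref{exterior} are proved in Section \ref{sec2}.

\section{Preliminary}\label{prelim}

In Sections \ref{prelim} and \ref{sec1}, $u$ and $f$ are as in Theorem \ref{main1}. Constants $C$ and $c$ depend only on $M$ and on the exponents under consideration. Integrals $\int\cdots dx$ are over subsets of $\R^3$, and $\iint$ denotes integration in the $(r,z)$-plane.

It is classical \cite[Chapter X]{galdi} that $u$ is smooth, that $u\in L^6$, and that the pressure can be normalized so that $p\in L^3$ and $p\to0$ at infinity. The stream function $\psi=\int_0^rs\,u_z(s,z)\,ds$ vanishes on the axis and satisfies
\begin{equation}\label{stream}
\p_r\psi=ru_z,\qquad\p_z\psi=-ru_r,\qquad-\Delta\psi+\frac2r\p_r\psi=r\om_\theta .
\end{equation}

\begin{remark}\label{leray-rem}
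Leray's solution is a limit of axially symmetric solutions $u_k$ in $B_k$ which vanish on $\p B_k$. Outside $B_1$ their circulations satisfy $u_k\cdot\na\Gamma_k=\Delta\Gamma_k-\frac2r\p_r\Gamma_k$, and they vanish on the axis and on $\p B_k$. By the maximum principle, $|\Gamma_k|\le\sup_{B_1}|u_k|$. The right side is bounded independently of $k$, by the energy estimate and interior regularity. So the limit has bounded circulation.
\end{remark}

\subsection{The head pressure}

From \eqref{sns} we have
\begin{gather}
\na\Phi=u\times\om-\curl\om+f,\label{lamb}\\
-\Delta\Phi+u\cdot\na\Phi+|\om|^2=g,\qquad g=f\cdot u-\dv f.\label{head}
\end{gather}
Put $E=\|g\|_{L^1}$ and $\mu(t)=|\{\Phi>t\}|$. For $t>0$ the set $\{\Phi>t\}$ is bounded.

\begin{lemma}\label{level}
For $t>0$, every component of $\{\Phi>t\}$ meets $B_1$, and
\begin{equation}\label{level1}
\int_{\{\Phi>0\}}|\om|^2dx\le E,\qquad\int_{\{0<\Phi<t\}}|\na\Phi|^2dx\le Et,\qquad\mu(t)\le C\Big(\frac Et\Big)^3 .
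\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from the maximum principle, since $g=0$ outside $B_1$. For $0<s<t$, test \eqref{head} with the compactly supported function $\min\{(\Phi-s)_+,t-s\}$. The transport term vanishes, and we get
\[
\int_{\{s<\Phi<t\}}|\na\Phi|^2dx+(t-s)\int_{\{\Phi>t\}}|\om|^2dx\le(t-s)E .
\]
This gives the first two estimates. The third follows from the Sobolev inequality for the same test function with $s=t/2$.
\end{proof}

\subsection{A weighted momentum inequality}

The letters $a,b$ always denote points on the axis. For $d>0$ put $y=x-a$, $W=d^2+|y|^2$ and
\[
K(a,d)=d\int_{\R^3}\frac{d^2u_z^2+(y\cdot u)^2}{W^2}\,dx .
\]
By Hardy's inequality, $K(a,d)\le4d\|\na u\|_{L^2}^2$.

\begin{lemma}\label{momentum}
For all $a$ and $d$,
\begin{equation}\label{mom1}
K(a,d)\le C+4d\int_{\R^3}\frac{\Phi_+}{W}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
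Let $X=(y_1,y_2,0)/W$. Then $\dv X=2(d^2+y_3^2)/W^2$. Substituting $p=\Phi-|u|^2/2$, we find
\[
(u\otimes u+pI):\na X=\frac{2(d^2+y_3^2)\Phi+\Gamma^2-(y\cdot u)^2-d^2u_z^2}{W^2}.
\]
Test \eqref{sns} with $X$ times a nonnegative cut-off function of $B_\rho(a)$, and discard the term containing $\Phi_-$, which has the favorable sign. The terms with derivatives of the cut-off are bounded by
\[
C\rho^{-2}\int_{\{\rho<|y|<2\rho\}}\big(|u|^2+|p|+\rho^{-1}|u|\big)dx .
\]
This tends to zero as $\rho\to\infty$, because $u\in L^6$ and $p\in L^3$. Since $\int W^{-2}dx=\pi^2/d$ and $|X|\le1/(2d)$, we obtain
\[
\frac{K}d\le\frac Cd+2\int\frac{\Phi_+}W\,dx+\int u\cdot\Delta X\,dx .
\]
With $h(|y|)=2W^{-2}+8d^2W^{-3}$ we have
\[
\Delta X=-h\,(y_1,y_2,0)=-\na\Big(\frac{r^2h}2\Big)+\frac{r^2h'}{2|y|}\,y .
\]
The gradient contributes nothing, since $\dv u=0$ and $r^2h=O(|y|^{-2})$. Hence
\[
\int u\cdot\Delta X\,dx\le C\int\frac{|y\cdot u|}{W^2}\,dx\le\frac K{2d}+\frac Cd ,
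\]
and \eqref{mom1} follows.
\end{proof}

Since $ru_r=y\cdot u-y_3u_z$ and $|\Gamma|\le M$, the definition of $K$ gives
\begin{equation}\label{ball}
\int_{B_{4d}(a)}\big(r^2|u|^2+d^2u_z^2\big)dx\le Cd^3\big(1+K(a,d)\big).
\end{equation}
We divide $\{r>0\}$ into the \emph{rings}
\[
Q=\{2^j\le r<2^{j+1},\ k2^j\le z<(k+1)2^j\},\qquad j,k\in\mathbb Z,
\]
and write $r_Q=2^j$ and $a_Q=(0,0,k2^j)$. From \eqref{ball} and $\psi^2\le\frac{r^2}2\int_0^rs\,u_z^2\,ds$ we get
\begin{equation}\label{ring}
\int_Q\Big(r^2|u|^2+\frac{\psi^2}{r^2}\Big)dx\le Cr_Q^3\big(1+K(a_Q,r_Q)\big).
\end{equation}

\subsection{Interior estimates}

\begin{lemma}\label{interior}
{\rm(i)} Let $d\ge1$ and $A\ge1$. Suppose that $d^4\|f\|_{C^1(B_{2d}(a))}\le16M$, and that $K(b,d')\le A$ whenever $|b-a|\le4d$ and $d'\le2d$. Then, with an absolute exponent $m$,
\[
\int_{B_{2d}(a)}|u|^{7/4}dx\le CA^{7/8}d^{5/4},\qquad\sum_{j=0}^2d^{j+1}\|\na^ju\|_{L^\infty(B_d(a))}\le CA^m .
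\]
{\rm(ii)} If $r\ge2$, $a=(0,0,z)$ and $\e>0$, then $|u(r,z)|\le Cr^{-1}(1+K(a,r))^{1+\e}$.
\end{lemma}

\begin{proof}
By \eqref{ring} and H\"older's inequality, $\int_Q|u|^{7/4}dx\le CA^{7/8}r_Q^{5/4}$ for each ring that meets $B_{2d}(a)$. These rings have size at most $2d$, and at most $Cd2^{-j}$ of them have size $2^j$. Summing gives the first estimate.

In case (i), put $v(x)=d\,u(a+dx)$ and $U_s=B_s$ for $\frac32\le s\le2$. In case (ii), define $v$ in the same way with $d=r$, and let $U_s$ be the solid torus of radius $s\in[\frac14,\frac12]$ around the unit circle. In both cases the force for $v$ is bounded by $16M$ in $C^1(U_s)$.

We use a pressure-free Caccioppoli inequality, as in \cite{tsai}. For $s<s'$ let $\zeta$ be a cut-off between $U_s$ and $U_{s'}$. By \cite[Section III.3]{galdi} there is $w\in W_0^{1,3}(U_{s'})$ with $\dv w=v\cdot\na\zeta$ and $\|\na w\|_{L^3}\le C(s'-s)^{-1}\|v\|_{L^3(U_{s'})}$. Testing with $\zeta v-w$ shows that $Y(s)=\|v\|_{H^1(U_s)}^2$ satisfies
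\[
Y(s)\le\tfrac14Y(s')+C(s'-s)^{-2}\big(1+\|v\|^3_{L^3(U_{s'})}\big).
\]
On balls we have $\|v\|_{L^3}^3\le C\|v\|_{L^{7/4}}^{21/17}Y^{15/17}$. On tori, the two-dimensional Gagliardo-Nirenberg inequality gives $\|v\|^3_{L^3}\le C\|v\|_{L^2}^2Y^{1/2}$. Young's inequality and the iteration lemma \cite[Chapter V, Lemma 3.1]{giaquinta} now yield, in the two cases respectively,
\[
Y(\tfrac32)\le C\big(1+\|v\|_{L^{7/4}(B_2)}\big)^{21/2},\qquad Y(\tfrac14)\le C\big(1+\|v\|^4_{L^2(U_{1/2})}\big).
\]
Finitely many applications of the interior estimates for the Stokes system \cite{st} bound the $C^2$ norm of $v$ on a smaller set by a fixed power of $1+Y$. This proves (i).

In case (ii), $Y(\frac14)^{1/2}\le C(1+K(a,r))$ by \eqref{ball}. By axial symmetry this bounds $v$ in $L^k(U_{1/4})$ for every finite $k$. Interpolating with the $C^1$ bound and taking $k$ large proves (ii).
\end{proof}

\subsection{A lemma on almost closed forms}

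Let $S$ be an open half-strip in the plane. A \emph{crossing} of $S$ is an arc in $S$ that joins its two unbounded sides. Let $H:\overline S\to[0,1]$ be smooth, equal to $0$ near one unbounded side and to $1$ near the other.

\begin{lemma}\label{planar}
Let $P$ be a simple polygonal path which comes from infinity along a ray outside $\overline S$, meets $\p S$ transversally, and contains a crossing of $S$. Let $\Theta$ be a smooth compactly supported $1$-form on $\R^2$ which vanishes near $P$. Then $P$ contains a crossing $\mathcal C$ such that the unbounded component $G$ of $S\setminus\mathcal C$ satisfies
\[
\Big|\iint_GdH\wedge\Theta\Big|\le2\iint_{\R^2}|d\Theta| .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the first crossing, and stop $P$ at its end. The earlier part of $P$ meets $G$ in finitely many disjoint arcs, each with both endpoints on the same side of $S$. These arcs cut off bounded pieces of $G$ whose closures miss $\mathcal C$. Hence there is a simple polygonal path $P'$ in $G\setminus P$ from an interior point of $\mathcal C$ to infinity.

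Following $P$ up to this point and then $P'$, we get a simple curve which divides the plane into two parts. By Stokes' formula, $|\int_{P'}\Theta|\le\iint|d\Theta|$.

The path $P'$ divides $G$ into parts $G_0$ and $G_1$, adjacent to the sides where $H=0$ and $H=1$ respectively. By Stokes' formula again,
\[
\iint_{G_0}d(H\Theta)+\iint_{G_1}d\big((H-1)\Theta\big)=\pm\int_{P'}\Theta .
\]
The left side differs from $\iint_GdH\wedge\Theta$ by at most $\iint|d\Theta|$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec1}

Define the finite number
\[
N=2+\sup_{a,d}\frac{K(a,d)}{1+d}.
\]
Until $N$ has been estimated, $A\lesssim B$ means $A\le CN^CB$. Lemma \ref{interior}(i) with $d=2$ gives
\begin{equation}\label{EN}
E\le C\|f\|_{C^1}N^{1/2},\qquad\sup_{B_1}|\psi|\lesssim1 .
\end{equation}
We measure the set $\{\Phi>t\}$ by
\[
V(t)=\sum_{Q\cap\{\Phi>t\}\ne\emptyset}r_Q^3 .
\]
Thus $\mu(t)\le CV(t)$, and $r\le2V(t)^{1/3}$ on $\{\Phi>t\}$.

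\subsection{A first estimate for $V$}\label{strips}

Fix $0<t\le1$. Let $\beta_0$ be a smooth nondecreasing function equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$, and put $\beta=\beta_0(\Phi/t)$. In the whole $(r,z)$-plane consider the open set
\[
O=\{r<0\}\cup\{r^2+z^2<1\}\cup\{r>0,\ \Phi>3t\}.
\]
It is connected by Lemma \ref{level}, because removing the axis does not disconnect a domain in $\R^3$.

The rings that meet $B_{12}$ contribute at most $C$ to $\sum r_Q^2$ and to $\sum r_Q^3$. Let $\mathcal Q$ be the family of the remaining rings that meet $\{\Phi>3t\}$. For $Q\in\mathcal Q$ choose $(r_0,z_0)\in Q$ with $\Phi(r_0,z_0)>3t$. Choose also a simple polygonal path $P_Q$ in $O$ which comes from infinity in $\{r<0\}$ and ends at $(r_0,z_0)$.

The last part of $P_Q$ runs inside the square $|r-r_0|+|z-z_0|\le r_0/2$, from one of its sides to its center. Hence, for one of the four functions $\ell=\pm(r-r_0)\pm(z-z_0)$, the path contains a crossing of the half-strip
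\[
S_Q=\{r_0/8<\ell<3r_0/8,\ r>r_0/4\}.
\]
After a small perturbation, $P_Q$ meets $\p S_Q$ transversally. Since $r_0^2+z_0^2\ge144$, the closure of $S_Q$ misses the unit disc. So $f=0$ in $S_Q$, and $\Phi>3t$ on $P_Q\cap\overline{S_Q}$.

If $(r,z)\in S_Q$, then $r_Q<4r$, and $z_0$ lies within $Cr_Q$ of $z+r$ or of $z-r$. Thus a given point lies in a bounded number of half-strips of each size, and
\begin{equation}\label{overlap}
\sum_{Q\in\mathcal Q}r_Q^k\,1_{S_Q}(r,z)\le Cr^k,\qquad k=1,2 .
\end{equation}

\begin{lemma}\label{first}
$V(t)\lesssim t^{-3}$ for $0<t\le1$.
\end{lemma}

\begin{proof}
On each half-line $\ell=\text{const}$ in $S_Q$, the function $\beta$ takes both values $1$ and $0$. Hence $r_Q\le C\iint_{S_Q}|\na\beta|\,dr\,dz$. By \eqref{overlap} and \eqref{level1},
\[
\sum_{Q\in\mathcal Q}r_Q^2\le C\int|\na\beta|\,dx\le C\|\na\beta\|_{L^2}\,\mu(2t)^{1/2}\le C(E/t)^2 .
\]
Since $\sum r_Q^3\le(\sum r_Q^2)^{3/2}$, we get $V(3t)\lesssim t^{-3}$.
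\end{proof}

\subsection{Improved estimates for the head pressure}

The following proposition is the main step.

\begin{proposition}\label{improve}
Let $\frac78\le\ka\le1$. Suppose that
\begin{equation}\label{Hk}
V(t)\lesssim t^{-3\ka}\quad(0<t\le1),\qquad K(a,d)\lesssim(1+d)^{2-1/\ka}\quad\text{for all }a,d .
\end{equation}
Then \eqref{Hk} also holds with $\ka$ replaced by $\ka'=(7+10\ka)/18$.
\end{proposition}

\begin{proof}
Fix $0<t\le1$, keep the notation of Section \ref{strips}, and put $L=1/t$ and $R=L^\ka$. By \eqref{Hk} we have $\mu(t)\lesssim R^3$, and $r\lesssim R$ on $\{\Phi>t\}$. Since $|\na\psi|\le r|u|$, summing \eqref{ring} gives
\begin{equation}\label{bulk}
\int_{\{\Phi>t\}}\Big(|\na\psi|^2+\frac{\psi^2}{r^2}\Big)dx\lesssim R^3R^{2-1/\ka}=\frac{R^5}L .
\end{equation}
For a number $\Psi>0$ to be chosen in Step 2, let
\[
\Sigma=\{2t<\Phi<3t,\ |\psi|<2\Psi\}.
\]

{\bf Step 1. The kinetic energy in $\Sigma$.} We claim that, with a constant independent of $\Psi$,
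\begin{equation}\label{layer}
\int_\Sigma|\na\psi|^2dx\lesssim\Psi R^{5/2}.
\end{equation}
Let $T(s)=\max\{-2\Psi,\min\{s,2\Psi\}\}$ and $\mathcal T(s)=\int_0^sT$, so that $|\mathcal T(s)|\le2\Psi|s|$. Let $\tilde\beta=\beta_0(1+\Phi/t)$. This function vanishes where $\Phi\le t$ and equals $1$ where $\Phi\ge2t$.

Test the last equation in \eqref{stream} with $T(\psi)\tilde\beta$. Since $\mathcal T(\psi)=0$ on the axis, integration by parts gives
\[
\int_{\{|\psi|<2\Psi\}}\tilde\beta|\na\psi|^2dx=\int\Big(r\om_\theta T(\psi)\tilde\beta-T(\psi)\na\psi\cdot\na\tilde\beta+\frac2r\mathcal T(\psi)\p_r\tilde\beta\Big)dx .
\]
By \eqref{level1}, the first term on the right is $\lesssim\Psi R\,\mu(t)^{1/2}\lesssim\Psi R^{5/2}$. Also $\|\na\tilde\beta\|_{L^2}^2\lesssim L$, so by \eqref{bulk} the other two terms obey the same bound. This proves \eqref{layer}.

{\bf Step 2. An almost closed form.} Let $\chi=\chi_0(\psi/\Psi)$, where $\chi_0\in C_c^\infty(-2,2)$ and $\chi_0=1$ on $[-1,1]$. We write $\chi'$ and $\chi''$ for the derivatives of $\chi$ with respect to $\psi$. For a function $h(r,z)$ put ${*dh}=\p_rh\,dz-\p_zh\,dr$. On $\{r>0\}$ define
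\[
\Theta=(1-\chi)\,d\beta+\chi'\,r\,{*d\beta}.
\]
The support of $\Theta$ lies in the compact set $\{\Phi\ge2t,\ |\psi|\ge\Psi\}$, which misses the axis. So $\Theta$ extends by zero to a smooth form on the plane.

With $\Delta$ the Laplacian of $\R^3$, we have $d\psi\wedge d\beta=(u\cdot\na\beta)\,r\,dr\wedge dz$ and $d(r\,{*d\beta})=\Delta\beta\,r\,dr\wedge dz$. Therefore
\[
d\Theta=\big[\chi'(\Delta\beta-u\cdot\na\beta)+\chi''\,\na\psi\cdot\na\beta\big]\,r\,dr\wedge dz .
\]
By \eqref{head},
\[
\Delta\beta-u\cdot\na\beta=L\beta_0'(L\Phi)(|\om|^2-g)+L^2\beta_0''(L\Phi)|\na\Phi|^2,
\]
and by \eqref{level1} the $L^1$ norm of this function is at most $CEL$. Using also \eqref{layer} and $\|\na\beta\|_{L^2}^2\lesssim L$, we obtain
\[
\iint|d\Theta|\lesssim\frac L\Psi+\Big(\frac{LR^{5/2}}{\Psi^3}\Big)^{1/2}.
\]
Note that $LR^{5/2}\ge L^3$, since $\ka\ge\frac45$. We choose
\[
\Psi=\Lambda\,(LR^{5/2})^{1/3},\qquad1\le\Lambda\lesssim1,
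\]
with $\Lambda$ so large that $\iint|d\Theta|\le\frac14$ and $\Psi>\sup_{B_1}|\psi|$. The second condition can be met by \eqref{EN}. With this choice $\Theta$ vanishes on $O$.

{\bf Step 3. Counting the rings.} Let $Q\in\mathcal Q$. On $S_Q$ take $H$ as in Lemma \ref{planar}, depending only on $\ell$, with $|\na^jH|\le Cr_Q^{-j}$ for $j=1,2$. Applying that lemma to $P_Q$, we get a crossing $\mathcal C$ and a region $G$ with $|\iint_GdH\wedge\Theta|\le\frac12$. On the other hand $\iint_GdH\wedge d\beta=\pm1$, because $\beta=1$ on $\mathcal C$ and $\beta$ has compact support. Therefore
\begin{equation}\label{half}
\Big|\iint_GdH\wedge(d\beta-\Theta)\Big|\ge\frac12,\qquad\text{where}\quad d\beta-\Theta=\chi\,d\beta-\chi'r\,{*d\beta}.
\end{equation}

We now use the momentum equation. The $r$ and $z$ components of $\curl\om$ are $-\p_z\om_\theta$ and $\p_r\om_\theta+\om_\theta/r$. Thus \eqref{lamb} gives, in $S_Q$,
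\[
|d\Phi+{*d\om_\theta}|\le\big(|u|+r^{-1}\big)|\om| .
\]
Write $\chi\,d\beta=\lambda\,d\Phi$ with $\lambda=L\chi\beta_0'(L\Phi)$, and put $\xi=\lambda\om_\theta$. Then $d\beta-\Theta=-{*d\xi}+\Upsilon$, where $|\xi|\le CL|\om|1_\Sigma$ and
\[
|\Upsilon|\le CL\Big[\Big(|u|+\frac1r+\frac{|\na\psi|}\Psi+L|\na\Phi|\Big)|\om|+\frac r\Psi|\na\Phi|\Big]1_\Sigma .
\]
The function $\xi$ vanishes near $\mathcal C$, and $\na H$ vanishes near the unbounded sides of $S_Q$. Hence
\[
\iint_GdH\wedge{*d\xi}=\iint_G\na H\cdot\na\xi\,dr\,dz=-\iint_G\xi\,(\p_r^2+\p_z^2)H\,dr\,dz .
\]
It follows from \eqref{half} that
\[
r_Q^3\le C\iint_{S_Q}\big(r_Q^2|\Upsilon|+r_Q|\xi|\big)\,dr\,dz .
\]
We sum over $Q$ by means of \eqref{overlap}. On $\Sigma$ we have $r|u|\le|\na\psi|+M$ and $r\lesssim R\le\Psi$. Using \eqref{level1}, \eqref{layer} and $|\Sigma|\lesssim R^3$, we find
\begin{align*}
V(3t)&\lesssim1+L\int_\Sigma\Big[\big(|\na\psi|+1+RL|\na\Phi|\big)|\om|+\frac{R^2}\Psi|\na\Phi|\Big]dx\\
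&\lesssim L\Psi^{1/2}R^{5/4}+LR^{3/2}+L^{3/2}R+L^{1/2}R^{7/2}\Psi^{-1}\\
&\lesssim L^{\frac76+\frac53\ka}+L^{1+\frac32\ka}+L^{\frac32+\ka}+L^{\frac16+\frac83\ka}.
\end{align*}
For $\frac12\le\ka\le1$ the first exponent is the largest, and it equals $3\ka'$. This proves the new estimate for $V$.

{\bf Step 4. The estimate for $K$.} For any measurable set $F$ we have
\[
\int_FW^{-1}dx\le C\min\{|F|^{1/3},d^{-2}|F|\}\le Cd^{-1/2}|F|^{1/2}.
\]
Write $\Phi_+=\int_0^\infty1_{\{\Phi>t\}}dt$ in \eqref{mom1}, and use \eqref{level1} for $t>1$. This gives
\begin{equation}\label{Kmu}
K(a,d)\le C+Cd^{1/2}E^{3/2}+Cd\int_0^1\min\{\mu(t)^{1/3},d^{-2}\mu(t)\}\,dt .
\end{equation}
Now $\mu(t)\lesssim t^{-3\ka'}$ with $\frac78\le\ka'<1$. For $d\le1$ the right side is therefore $\lesssim1$. For $d\ge1$ we split the integral at $t=d^{-1/\ka'}$ and get $K(a,d)\lesssim d^{2-1/\ka'}$.
\end{proof}

By Lemma \ref{first} and the definition of $N$, \eqref{Hk} holds for $\ka=1$. The iterates $1,\frac{17}{18},\dots$ of the map $\ka\mapsto\ka'$ decrease to $\frac78$. Hence \eqref{Hk} holds for every $\ka\in(\frac78,1]$.

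\subsection{A bound independent of the Dirichlet integral}

\begin{lemma}\label{universal}
We have $N\le C$ and
\begin{equation}\label{Ksmall}
K(a,d)\le C+C(1+d)\|f\|_{C^1}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Hk} with $\ka=\frac{17}{18}$, there is a fixed $k$ such that $\mu(t)^{1/3}\le CN^kt^{-17/18}$ for $t\le1$. We also have $\mu(t)^{1/3}\le CE/t$. Choose $\tau\in(0,\frac12]$ with $k\tau\le\frac14$. Taking a geometric mean of the two bounds,
\[
\mu(t)^{1/3}\le CE^{1-\tau}N^{1/4}\,t^{-1+\tau/18},
\]
and the right side is integrable on $(0,1)$. So \eqref{Kmu} and \eqref{EN} give
\[
K(a,d)\le C+C(1+d)\|f\|_{C^1}^{1/2}N^{3/4}.
\]
In particular $N\le CN^{3/4}$. Since $N$ is finite, both assertions follow.
\end{proof}

\subsection{Decay of the velocity}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $\ka\in(\frac78,1)$ and put $\sigma=\frac1\ka-1$. Then $\sigma\to\frac17$ as $\ka\to\frac78$. We have shown that
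\begin{equation}\label{final}
V(t)\le Ct^{-3\ka}\quad(0<t\le1),\qquad K(a,d)\le C(1+d)^{1-\sigma}.
\end{equation}
By Lemma \ref{interior}(i) and \eqref{lamb}, $|u|+|\na\Phi|\le C$ for $r\le2$. By Lemma \ref{interior}(ii),
\begin{equation}\label{radial}
|u(r,z)|\le Cr^{-\sigma+\e}\qquad(r\ge2).
\end{equation}

(1) {\it Decay in the mean.} By \eqref{ring} and \eqref{final}, $\int_Q|u|^2dx\le Cr_Q^{2-\sigma}$ when $r_Q\ge1$. At most $CR2^{-j}$ rings of size $2^j\le R$ meet $B_R$, and the region $r<1$ contributes at most $CR$. Hence $\int_{B_R}|u|^2dx\le CR^{2-\sigma}$, which gives \eqref{mean}.

(2) {\it Pointwise decay.} We first show that
\begin{equation}\label{extent}
|z|\le Ct^{-1}\log(2/t)\quad\text{on }\{\Phi>3t\},\qquad0<t\le1 .
\end{equation}
Suppose that this set reaches the height $Z>1$; negative heights are treated in the same way. By Lemma \ref{level} it meets every plane $z=s$ with $1<s<Z$. Since $|\na\Phi|\le C$ near the axis, each of these planes contains a circle about the axis, of radius at least $ct$, on which $\Phi\ge2t$. On the other hand $\Phi\le t$ for $r\ge C/t$, by \eqref{final}. The Cauchy-Schwarz inequality in $r$ gives
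\[
\int_0^\infty1_{\{t<\Phi<2t\}}|\p_r\Phi(r,s)|^2\,r\,dr\ge\frac{ct^2}{\log(2/t)} .
\]
Integrating in $s$ and using \eqref{level1}, we obtain \eqref{extent}.

Let $Z$ be large and $t_Z=C_1Z^{-1}\log Z$, with $C_1$ a large constant. By \eqref{extent}, $\{\Phi>t\}\subset\{|z|\le Z/4\}$ for all $t\ge t_Z$. So for $|a|\ge Z/2$,
\[
\int\frac{\Phi_+}W\,dx\le C\int_0^{t_Z}\mu(t)^{1/3}dt+\frac C{Z^2}\int_{t_Z}^\infty\mu(t)\,dt\le Ct_Z^{1-\ka}.
\]
Put $d_0=t_Z^{\ka-1}$, so that $2\le d_0\le Z^{1/8}$. Lemma \ref{momentum} gives
\[
K(a,d)\le C(1+d/d_0)\qquad\text{for }|a|\ge Z/2 .
\]
Now consider a point with $|z|=Z$. If $r<d_0$, Lemma \ref{interior}(i) with $d=d_0$ gives $|u|\le C/d_0$. If $d_0\le r\le Z$, Lemma \ref{interior}(ii) gives $|u|\le CZ^\e/d_0$. Points with $r\ge\max\{2,|z|\}$ are covered by \eqref{radial}, and $|u|\le C$ everywhere. Since $1-\ka$ can be taken arbitrarily close to $\frac18$, this proves \eqref{pointwise}.

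(3) {\it Integrability.} Here the constant $C'$ may also depend on $\|\na u\|_{L^2}$. Given $q>\frac{40}7$, choose $\ka$ so that $q_1=6-2\sigma<q$. For $r_Q\ge1$ put
\[
h_Q=\int_Q(|\na u|^2+r^{-2}|u|^2)\,dx .
\]
Then $h_Q\le C'$, because $u\in L^6$. The two-dimensional Gagliardo-Nirenberg inequality and the bound $\int_Q|u|^2dx\le Cr_Q^{2-\sigma}$ give
\[
\int_Q|u|^{q_1}dx\le Cr_Q^{1-q_1/2}\,h_Q^{q_1/2-1}\int_Q|u|^2dx\le C'h_Q .
\]
By \eqref{pointwise}, $|u|^{q-q_1}\le C(1+|x|)^{-\gamma}$ for some $\gamma\in(0,1)$. Summing over the rings, and using the boundedness of $u$ for $r<1$, we get
\[
\int_{\R^3}|u|^qdx\le C'\int_{\R^3}\Big(|\na u|^2+\Big(\frac r{|x|}\Big)^{\gamma-2}\frac{|u|^2}{|x|^2}\Big)dx .
\]
The weight $(r/|x|)^{\gamma-2}$ belongs to $L^s(\mathbb S^2)$ for some $s>1$. So the right side is finite, by the Sobolev inequality on spheres and Hardy's inequality.
\end{proof}

\begin{remark}
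Since $r\le2V(t)^{1/3}$ on $\{\Phi>t\}$, estimate \eqref{final} also gives the pointwise bound $\Phi(r,z)\le Cr^{-8/7+\e}$ for large $r$, uniformly in $z$.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{sec2}

We use the following removable singularity theorem \cite{kk,mt}. There is $\eta_0>0$ such that every very weak solution $v$ of the unforced equations in the whole ball $B_1$ with $|v|\le\eta_0/|x|$ is smooth.

We also use the Bogovskii operator on an annulus \cite[Section III.3]{galdi}. For a smooth compactly supported function $h$ with zero mean, it gives a smooth compactly supported solution of $\dv w=h$ with $\|w\|_{C^3}\le C\|h\|_{C^4}$. If $h$ is axially symmetric, averaging over rotations makes $w$ axially symmetric as well.

\begin{proof}[Proof of Theorem \ref{main2}]
{\bf Step 1. Small forces give locally small solutions.} Let $d\ge1$ and $\|f\|_{C^1}\le d^{-4}$. By \eqref{Ksmall}, $K(b,d')\le C$ for all $b$ and all $d'\le2d$. Lemma \ref{interior}(i) then gives
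\begin{equation}\label{locsmall}
|u|\le C(M)/d\quad\text{in }B_d .
\end{equation}
So if $f_n\to0$ in $C^1$, any corresponding axially symmetric D-solutions with uniformly bounded circulation tend to zero locally uniformly.

{\bf Step 2. The first scale at which \eqref{pr} fails.} We may assume $\eta\le\eta_0$. Suppose that $f_n\to0$ in $C^1$, and that $u_n$ are solutions with $|\Gamma_n|\le M$ which violate \eqref{pr}. Let $R_n$ be the least radius such that $\max_{|x|=R_n}R_n|u_n|=\eta$. By Step 1, $R_n\to\infty$. The fields $v_n(x)=R_nu_n(R_nx)$ are D-solutions with circulation at most $M$, and
\begin{equation}\label{vn}
|v_n|\le\frac\eta{|x|}\quad\text{in }B_1,\qquad\max_{|x|=1}|v_n|=\eta .
\end{equation}
Their forces are supported in $B_{1/R_n}$ and tend to zero in $L^1$.

By interior regularity, a subsequence converges in $C^\infty_{\rm loc}(B_1\setminus\{0\})$, and by dominated convergence it converges in $L^2(B_1)$. The limit $v$ is a very weak solution in $B_1$ with zero force, and $|v|\le\eta/|x|$. Hence $v$ is smooth in $B_1$. Let $p_n$ and $p$ be the pressures of $v_n$ and $v$, normalized so that $p_n\to p$ in $C^\infty_{\rm loc}(B_1\setminus\{0\})$.

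{\bf Step 3. Replacing the core.} Let $\zeta$ be a smooth radial function, equal to $0$ near $\overline{B_{1/4}}$ and to $1$ near $\R^3\setminus B_{1/2}$. The function $(v_n-v)\cdot\na\zeta$ has zero mean. Let $w_n$ be the corresponding Bogovskii field in $B_{1/2}\setminus\overline{B_{1/4}}$, and set
\[
\tilde v_n=\zeta v_n+(1-\zeta)v-w_n,\qquad\tilde p_n=\zeta p_n+(1-\zeta)p .
\]
This pair equals $(v_n,p_n)$ outside $B_{1/2}$ and converges to $(v,p)$ in $C^3(B_{3/4})$. Thus $\tilde v_n$ is an axially symmetric D-solution to \eqref{sns} whose force is smooth, is supported in $B_{1/2}$, and tends to zero in $C^1$. Its circulation is at most $M+1$ for large $n$. By Step 1, $\tilde v_n\to0$ uniformly on $|x|=1$. This contradicts \eqref{vn} and proves \eqref{pr}.

{\bf Step 4. Uniqueness.} By \eqref{pr}, $u\in L^4(\R^3)$. So the equation may be tested with any solenoidal field in $L^4$ that has finite Dirichlet integral. Testing with $u$ gives the energy equality. If $u$ and $u'$ are two such solutions, then $w=u-u'$ satisfies, by Hardy's inequality,
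\[
\int|\na w|^2dx=\int(w\cdot\na)w\cdot u'\,dx\le\eta\Big\|\frac w{|x|}\Big\|_{L^2}\|\na w\|_{L^2}\le2\eta\int|\na w|^2dx .
\]
Since $2\eta<1$, we conclude that $w=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exterior}]
By scaling we may take $R=\frac14$. Let $\zeta$ be as in Step 3. Since the flux is zero, $u\cdot\na\zeta$ has zero mean. Let $w$ be the corresponding Bogovskii field, and normalize $p$ to vanish at a point of the support of $\na\zeta$. Then $\tilde u=\zeta u-w$, with pressure $\zeta p$, is an axially symmetric D-solution in $\R^3$. Its circulation is bounded, and its force $\tilde f$ is smooth and supported in $B_{1/2}$. So Theorem \ref{main1} applies.

Suppose now that $|u|\le4\delta'$ in $\{\frac14<|x|<\frac12\}$. By interior regularity, $u$ and $p$ are small in $C^4$ near the support of $\na\zeta$ when $\delta'$ is small. Then $\|\tilde f\|_{C^1}$ is small and the circulation of $\tilde u$ is at most $M+1$. So Theorem \ref{main2} applies.
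\end{proof}

\end{document}
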